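\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title[]{Comparison for the Complex Lagrangian Phase Operator at Special Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We determine how regular the phase $h$ must be for the comparison principle to hold for the complex Lagrangian phase equation, when $h$ may take the special values $(n-2k)\frac{\pi}{2}$. Comparison holds for every $C^{1,1}$ phase in $\C^2$, and for every $C^{1,1}$ phase $h\geq (n-2)\frac{\pi}{2}$ in $\C^n$. Both statements are false for $C^{1,\alpha}$ phases, for every $\alpha<1$.
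\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of weak solutions to the complex Lagrangian phase equation. Let $\Omega\subset\C^n$, $n\geq 2$, be a bounded domain, and write $\la_1,\dots,\la_n$ for the eigenvalues of the complex Hessian $\del\dbar u=(u_{j\bar k})$. The Dirichlet problem in question is
\begin{equation}\label{eq:DP}
\begin{aligned}
F(\del\dbar u):=\sum_{i=1}^n\arctan\la_i&=h(z) \ {\rm in}\ \Omega,\\
u|_{\del\Omega}&=\phi,
\end{aligned}
\end{equation}
where $h:\Omega\to(-n\frac{\pi}{2},n\frac{\pi}{2})$ is continuous. Sub- and supersolutions are meant in the viscosity sense. They are bounded on $\overline{\Omega}$, and upper and lower semicontinuous respectively. We say that \emph{comparison holds} for $h$ if a subsolution $u$ and a supersolution $v$ with $u\leq v$ on $\del\Omega$ always satisfy $u\leq v$ in $\Omega$.

The operator $F$ loses all of its ellipticity when every $|\la_i|$ is large. Its value is then close to $\pm n\frac{\pi}{2}$ or to one of the \emph{special values}
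\[
\theta_k=(n-2k)\frac{\pi}{2},\qquad k=1,\dots,n-1,
\]
the largest of which is the critical phase. Comparison is known when $h$ is constant \cite{HL09,HL21}, and when $h$ stays away from the special values \cite{DDT,CP}. Harvey-Lawson \cite{HL21} asked whether the theory extends to phases which attain them. Their question is phrased for the real Hessian, and they treat the complex operator as another member of the same family. For the complex operator we know of no earlier result in either direction, even under the assumption $h\geq (n-2)\frac{\pi}{2}$.

For $h\in C^1(\Omega)$, call $z$ a \emph{degenerate crossing} if $h(z)$ is a special value, $Dh(z)=0$, and $h-h(z)$ takes both signs in every neighbourhood of $z$. These points form a relatively closed set $S(h)\subset\Omega$. Our first result holds in all dimensions.

\begin{thm}\label{thm:main}
Let $\Omega\subset\C^n$ be a bounded domain and let $h\in C^{1,1}_{loc}(\Omega)$. If $S(h)$ is empty, then comparison holds for $h$. In particular, comparison holds whenever $h\geq(n-2)\frac{\pi}{2}$. If $S(h)$ is pluripolar, then comparison holds between continuous sub- and supersolutions.
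\end{thm}

In dimension two no condition on $S(h)$ is needed.

\begin{thm}\label{thm:two}
Let $\Omega\subset\C^2$ be a bounded domain. Then comparison holds for every $h\in C^{1,1}_{loc}(\Omega)$ with values in $(-\pi,\pi)$.
\end{thm}

The class $C^{1,1}$ is optimal on the H\"older scale in both theorems.

\begin{thm}\label{thm:ex}
Let $n\geq2$ and $0<\alpha<1$.
\begin{enumerate}
\item There is a $C^{1,\alpha}$ phase $h\geq(n-2)\frac{\pi}{2}$ on the closed unit ball of $\C^n$ for which comparison fails.
\item For each special value $\theta_k$ there are a bounded pseudoconvex domain $\Omega\subset\C^n$, a phase $h\in C^{1,\alpha}(\overline{\Omega})$ attaining $\theta_k$, and $\phi\in C(\del\Omega)$, such that \eqref{eq:DP} has a continuum of solutions in $C(\overline{\Omega})$.
\end{enumerate}
\end{thm}

Perron's method turns the positive results into an existence theorem.

\begin{cor}\label{cor:DP}
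Suppose $\Omega$ has a strictly plurisubharmonic defining function in $C^2(\overline{\Omega})$. Let $h\in C^{1,1}_{loc}(\Omega)$ satisfy $\sup_\Omega|h|<n\frac{\pi}{2}$, and assume that $n=2$ or that $S(h)$ is empty. Then for each $\phi\in C(\del\Omega)$ the problem \eqref{eq:DP} has exactly one viscosity solution in $C(\overline{\Omega})$.
\end{cor}

These results settle the question for arbitrary phases in $\C^2$, and for critical and supercritical phases in every dimension. We have not been able to decide whether the condition on $S(h)$ in Theorem~\ref{thm:main} can be dropped when $n\geq3$.

Equation \eqref{eq:DP} has its origin in mirror symmetry. For constant $h$ it is the local form of the deformed Hermitian-Yang-Mills equation \cite{MMMS,LYZ}, which is mirror to the special Lagrangian equation. The problem of prescribing a variable phase on a compact K\"ahler manifold was introduced by Collins-Jacob-Yau \cite{CJY}, who worked above the critical value. The constant critical phase was reached recently by Fu-Yau-Zhang \cite{FYZ}. On domains, Collins-Picard-Wu \cite{CPW} solved \eqref{eq:DP} classically, given a subsolution, for $h\geq(n-2)\frac{\pi}{2}+\delta$ with $\delta>0$. Dinew-Do-T\^o \cite{DDT} developed the viscosity theory for continuous $h$ in the same range. Theorem~\ref{thm:ex} shows that their comparison principle does not survive at $\delta=0$, and Theorem~\ref{thm:main} identifies the regularity which restores it.

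More is known for the real Hessian. Cirant-Payne \cite{CP} proved comparison for continuous phases avoiding the special values. Brustad \cite{Br} showed that comparison can fail when $h$ crosses a special value, and Bhattacharya-Ogden \cite{BO} showed that uniqueness can fail as well. The phases in these examples are not Lipschitz. In the range $h\geq(n-2)\frac{\pi}{2}$, gradient estimates were obtained by Bhattacharya-Mooney-Shankar \cite{BMS} for $C^2$ phases, and by Chen-Zhou-Zhu \cite{CZZ} for Lipschitz phases. Our proof of Theorem~\ref{thm:ex}(2) adapts the constructions of \cite{Br,BO}. The extra derivative comes from the fact that a continuous subharmonic function of one complex variable can have its Riesz mass on a set of arbitrarily small dimension. The example in Theorem~\ref{thm:ex}(1) is of a different kind, since its phase crosses no special value.

Collins-Picard-Wu \cite{CPW} show that $-e^{-AF}$ is concave on $\{F\geq\theta_1+\delta\}$. Their proof rests on the inequality $\sum_i 1/\la_i\leq-\tan\delta$, valid when an eigenvalue is negative, and it requires $A$ of order $1/\delta$. Thus no constant $A$ works at the critical level. Concavity is not available at a general special value. However, a similar relation between $\sum_i1/\la_i$ and $F-\theta_k$ holds there, and it says that the operator $\log|F-\theta_k|$ is affine along dilations of the Hessian, up to an error controlled by the ellipticity (see Lemma~\ref{lem:hom}). Dilating a subsolution therefore gains a fixed fraction of $h-\theta_k$. When $h-\theta_k$ has a sign, this reduces the loss from doubling the variables to $O(|x-y|^2)$, which a logarithmic penalization is just able to absorb.

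We collect the algebra in \S\ref{sec:alg}, and prove Theorem~\ref{thm:main} in \S\ref{sec:comp}. In \S\ref{sec:two} we treat degenerate crossings in $\C^2$ by adapting the small perturbation method of Savin \cite{Sa} to an ordered pair of semicontinuous functions. The examples are constructed in \S\ref{sec:ex}.

\section{The Angle Operator and Hidden Homogeneity Properties}\label{sec:alg}

Let $M$ be a Hermitian matrix with eigenvalues $\la_1,\dots,\la_n$. We write $M(\xi)=\langle M\xi,\xi\rangle$ and
\[
Q(M)=\sum_i\frac{1}{1+\la_i^2},\qquad \theta(M)=(n-2k)\frac{\pi}{2},
\]
where $k\in\{0,\dots,n\}$ is the number of negative eigenvalues. Thus $Q$ is the trace of the linearized operator. Recall that $F$ is odd, and strictly increasing for the usual order on Hermitian matrices.

\begin{lem}\label{lem:facts}
Let $0\leq\sigma\leq1$. Then
\begin{enumerate}
\item $Q(M+\sigma I)\leq3Q(M)$ and $F(M+\sigma I)\geq F(M)+\frac{\sigma}{3}Q(M)$,
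\item $|F(M)-\theta(M)|\leq\frac{\pi}{2}\sqrt{nQ(M)}$,
\item $\big|F(M)-\theta(M)+\sum_i\frac{\la_i}{1+\la_i^2}\big|\leq\pi Q(M)$,
\item $|F(M)-F(M|_V)|\leq m\frac{\pi}{2}$ for the restriction of $M$ to any complex subspace $V$ of codimension $m$.
\end{enumerate}
\end{lem}
\begin{proof}
For $|s|\leq1$ we have $1+(\la+s)^2\leq3(1+\la^2)$, which gives (1). Write $|\la_i|=\cot\beta_i$ with $0<\beta_i\leq\frac{\pi}{2}$, and let $\epsilon_i=1$ if $\la_i\geq0$ and $\epsilon_i=-1$ otherwise. Then
\[
F(M)-\theta(M)=-\sum_i\epsilon_i\beta_i,\quad \frac{\la_i}{1+\la_i^2}=\epsilon_i\sin\beta_i\cos\beta_i,\quad Q(M)=\sum_i\sin^2\beta_i.
\]
Now (2) follows from $\beta\leq\frac{\pi}{2}\sin\beta$ and the Cauchy-Schwarz inequality, while (3) follows from
\[
0\leq\beta-\sin\beta\cos\beta=2\int_0^\beta\sin^2 s\,ds\leq\pi\sin^2\beta.
\]
Property (4) is a consequence of Cauchy interlacing.
\end{proof}

Property (3) resembles the inequality $\sum_i1/\la_i\leq-\tan\delta$ of \cite[Lemma 2.1]{CPW}. It holds near every special value, and on both sides of it. We use it in the following integrated form.

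\begin{lem}\label{lem:hom}
For $0\leq t\leq1$ we have
\[
\big|F(e^{-t}M)-\theta(M)-e^{t}\big(F(M)-\theta(M)\big)\big|\leq24\,t\,Q(M).
\]
\end{lem}
\begin{proof}
Put $f(s)=F(e^{-s}M)-\theta(M)$, and note that $\theta(e^{-s}M)=\theta(M)$. The derivative $f'(s)$ equals $-\sum_i\mu_i/(1+\mu_i^2)$, where $\mu_i=e^{-s}\la_i$. By Lemma~\ref{lem:facts}(3),
\[
|f'(s)-f(s)|\leq\pi Q(e^{-s}M)\leq\pi e^{2s}Q(M).
\]
Integrating $(e^{-s}f)'$ from $0$ to $t$ gives $|f(t)-e^tf(0)|\leq\pi e^{2t}tQ(M)$, and $\pi e^2<24$.
\end{proof}

\begin{cor}\label{cor:dilate}
Let $0<\sigma\leq1$, $0\leq t\leq\sigma/144$, and $M'=e^{-t}M+\sigma I$. Then $Q(M')\leq6Q(M)$, and
\[
F(M')-\theta(M)\geq e^t\big(F(M)-\theta(M)\big)+\frac{\sigma}{6}Q(M).
\]
\end{cor}
\begin{proof}
We have $Q(M)\leq Q(e^{-t}M)\leq2Q(M)$ and $24t\leq\sigma/6$. Combine Lemma~\ref{lem:facts}(1) with Lemma~\ref{lem:hom}.
\end{proof}

The last term above is of no use when all of the eigenvalues are large. The next lemma supplies a gain in exactly that case, using only one complex direction. The rank-one determinant formula in its proof also appears in \cite{BO}.

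\begin{lem}\label{lem:rankone}
Let $M,N$ be Hermitian, let $\nu\in\C^n$ be a unit vector, and let $b\geq1$. Suppose that
\begin{equation}\label{eq:border}
M(\xi+\tau\nu)-N(\xi)\leq b|\tau|^2\qquad\text{for all }\xi\in\C^n,\ \tau\in\C.
\end{equation}
Then $F(N)\geq F(M)$. If $Q(M)\leq\frac12$, then $F(N)\geq F(M)+\frac{1}{6b}$.
\end{lem}
\begin{proof}
Taking $\tau=0$ gives $N\geq M$, and hence the first claim. Taking $\xi=0$ shows that $\beta:=2b-M(\nu)$ is positive. Replace $b$ by $2b$ in \eqref{eq:border} and optimize in $\tau$. This yields
\[
N\geq M+\beta^{-1}ww^*,\qquad w=M\nu.
\]
Assume $Q(M)\leq\frac12$, so that $M$ is invertible and $w\neq0$. For $s>0$,
\[
\frac{\det\big(I+\sqrt{-1}(M+sww^*)\big)}{\det(I+\sqrt{-1}M)}=1+\sqrt{-1}\,s\,w^*(I+\sqrt{-1}M)^{-1}w.
\]
The right-hand side has positive imaginary part. By continuity in $s$, its argument in $(0,\pi)$ equals $F(M+sww^*)-F(M)$. Take $s=\beta^{-1}$ and multiply by $\beta$. In a unitary basis diagonalizing $M$, the result is
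\[
2b-\sum_j\frac{\la_j|\nu_j|^2}{1+\la_j^2}+\sqrt{-1}\sum_j\frac{\la_j^2|\nu_j|^2}{1+\la_j^2}.
\]
The real part lies in $(0,2b+\frac12]$, and the imaginary part is at least $1-Q(M)\geq\frac12$. So the argument is at least $\arctan\frac{1}{5b}\geq\frac{1}{6b}$.
\end{proof}

\section{The Comparison Principle}\label{sec:comp}

\subsection{Contact Points}
Recall that $u$ is a subsolution if $F(\del\dbar q(z))\geq h(z)$ whenever $q\in C^2$ and $u-q$ has a local maximum at $z\in\Omega$. A function $v$ is a supersolution if $-v$ is a subsolution for the phase $-h$. Throughout this section and the next, $u$ is a subsolution and $v$ is a supersolution.

We call $z_0\in\Omega$ a \emph{contact point} if there are $\sigma\in(0,1]$ and a smooth function $\psi$, with $\del\dbar\psi\geq\sigma I$ near $z_0$, such that $u+\psi-v$ has a strict local maximum at $z_0$.

\begin{lem}\label{lem:contact}
Suppose that $u\leq v$ on $\del\Omega$ and $\sup_\Omega(u-v)>0$. Then there is a contact point.\end{lem}
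\begin{proof}
For small $\sigma$, the function $u-v+2\sigma|z|^2$ attains its maximum over $\overline{\Omega}$ at an interior point $z_0$. Take $\psi=2\sigma|z|^2-\sigma|z-z_0|^2$.
\end{proof}

Our task is therefore to rule out contact points.

\subsection{Doubling the Variables}
Fix a contact point $z_0$. Fix also a closed ball $B\subset\Omega$ centered at $z_0$, on which $\del\dbar\psi\geq\sigma I$ and $u+\psi-v$ attains its maximum only at $z_0$. For $0\leq t\leq\sigma/144$ and a nonnegative function $\Phi\in C^2(\C^n)$, let $(x,y)$ be a maximum point of
\begin{equation}\label{eq:double}
e^{-t}u(x)+\psi(x)-v(y)-\Phi(x-y)
\end{equation}
on $B\times B$.

We will use families $\Phi=\Phi_\epsilon$ such that $\Phi_\epsilon(0)$ does not depend on $\epsilon$, and $\Phi_\epsilon\to\infty$ as $\epsilon\to0$, uniformly outside each neighbourhood of the origin. Since $u$ and $v$ are bounded, $|x-y|\to0$. By semicontinuity, every limit point $z$ of $x$ satisfies
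\[
(u+\psi-v)(z)\geq(u+\psi-v)(z_0)-\Phi_\epsilon(0)-2t\sup|u|.
\]
Hence the following holds for each open ball $U\subset B$ centered at $z_0$:
\begin{equation}\label{eq:local}
\text{if $t$ and $\Phi_\epsilon(0)$ are small enough, then $x,y\in U$ for all small $\epsilon$.}
\end{equation}

\begin{lem}\label{lem:twopoint}
Suppose that $x$ and $y$ lie in the interior of $B$. Let $\nu$ be a unit vector and $b\geq1$ a number such that $\del\dbar\Phi(x-y)(\nu)\leq b-1$. Then there is a Hermitian matrix $M$ with $F(M)\geq h(x)$ and
\begin{equation}\label{eq:twopoint}
h(y)-\theta(M)\geq e^t\big(F(M)-\theta(M)\big)+\frac{\sigma}{6}Q(M).
\end{equation}
If $Q(M)\leq\frac{1}{12}$, then $\frac{1}{6b}$ may be added to the right-hand side.
\end{lem}
\begin{proof}
Let $P=D^2\Phi(x-y)$ be the real Hessian, and let $\gamma>0$. We apply the theorem on sums \cite[Theorem 3.2]{CIL}. It gives real symmetric forms $X$ and $Y$, which occur in the closed superjet of $e^{-t}u+\psi$ at $x$ and the closed subjet of $v$ at $y$, such that
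\[
X(\xi',\xi')-Y(\xi,\xi)\leq(P+2\gamma P^2)(\xi'-\xi,\xi'-\xi)
\]
for all $\xi,\xi'$. Denote by $X^{\C}(\xi)=\frac14\big(X(\xi,\xi)+X(J\xi,J\xi)\big)$ the Hermitian part of $X$, so that $(D^2q)^{\C}=\del\dbar q$. Put
\[
M=e^t\big(X^{\C}-\del\dbar\psi(x)\big),\qquad N=Y^{\C}.
\]
Then $F(M)\geq h(x)$ and $F(N)\leq h(y)$. Take $\xi'=\xi+\tau\nu$ above, and add the same inequality for $J\xi$ and $J\xi'$. If $\gamma$ is small, we obtain \eqref{eq:border} for the pair $X^{\C},N$. Since $M'=e^{-t}M+\sigma I\leq X^{\C}$, it holds for the pair $M',N$ as well. The lemma now follows from Corollary~\ref{cor:dilate} and Lemma~\ref{lem:rankone}.
\end{proof}

When $t=0$, the lemma gives
\begin{equation}\label{eq:t0}
h(x)+\frac{\sigma}{6}Q(M)\leq F(M)+\frac{\sigma}{6}Q(M)\leq h(y),
\end{equation}
and, by distinguishing whether or not $Q(M)\leq\frac{1}{12}$,
\begin{equation}\label{eq:t0b}
h(y)-h(x)\geq\min\Big\{\frac{\sigma}{72},\frac{1}{6b}\Big\}.
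\end{equation}

\subsection{Regular Points of the Phase}
The first case is the argument of Cirant-Payne \cite{CP}, which applies equally to the complex Hessian.

\begin{prop}\label{prop:special}
At a contact point $z_0$, the value $h(z_0)$ is special.
\end{prop}
\begin{proof}
Take $t=0$ and $\Phi_\epsilon(w)=|w|^2/\epsilon$. By \eqref{eq:local}, both $x$ and $y$ tend to $z_0$. By \eqref{eq:t0} we have $Q(M)\to0$ and $F(M)\to h(z_0)$. Lemma~\ref{lem:facts}(2) then shows that $h(z_0)=\theta(M)$ for small $\epsilon$. Since $|h(z_0)|<n\frac{\pi}{2}$, this is a special value.
\end{proof}

Where $Dh\neq0$, one would like to translate $u$ in the direction of $Dh$. For semicontinuous functions a translation may destroy the contact, so we move the pole of a logarithmic penalization instead.

\begin{prop}\label{prop:regular}
If $h\in C^1(\Omega)$, then $Dh(z_0)=0$ at every contact point $z_0$.
\end{prop}
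\begin{proof}
Suppose not, and let $a=Dh(z_0)/|Dh(z_0)|$. Choose the ball $U$ so that $Dh\cdot w>0$ on $U$ whenever $|w-a|\leq\frac12$. Let $\chi\geq0$ be a smooth function on $[0,\infty)$ which vanishes near $0$ and equals $\log(4s)$ for $s\geq\frac12$. Take $t=0$ and
\[
\Phi_\epsilon(w)=\kappa\,\chi\big(|w/\epsilon-a|\big).
\]
Since $\Phi_\epsilon(0)=\kappa\log4$, we can fix $\kappa>0$ so that \eqref{eq:local} applies.

If $|x-y-\epsilon a|\leq\epsilon/2$, then $h(x)>h(y)$, contrary to \eqref{eq:t0}. Otherwise $\Phi_\epsilon$ is harmonic near $x-y$ on the complex line through $x-y$ and $\epsilon a$. We may then take $\nu$ along this line and $b=1$. By \eqref{eq:t0b} we get $h(y)-h(x)\geq\sigma/72$, which is impossible as $|x-y|\to0$.
\end{proof}

\subsection{Extremal Points of the Phase}
We now come to the case which requires Lemma~\ref{lem:hom}. We use the elementary fact that a nonnegative $C^{1,1}$ function has a locally Lipschitz square root, which is also exploited in \cite{BMS}.

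\begin{prop}\label{prop:onesided}
Let $h\in C^{1,1}_{loc}(\Omega)$ and $h(z_0)=\theta_k$. If $h-\theta_k$ does not change sign near $z_0$, then $z_0$ is not a contact point.
\end{prop}
\begin{proof}
Suppose that $z_0$ is a contact point. Replacing $(u,v,h)$ by $(-v,-u,-h)$ if necessary, we may assume that $\delta:=h-\theta_k\geq0$ near $z_0$. Choose $U$ so that $0\leq\delta\leq\frac{1}{10}$ on $U$ and $\sqrt{\delta}$ is Lipschitz on $U$, with constant $L\geq1$. Fix $t\in(0,\sigma/144]$ so small that \eqref{eq:local} applies when $\Phi_\epsilon(0)=0$, and so that
\[
\frac{36\pi^2nt^2}{\sigma^2}<\frac{1}{100n}.
\]
Next, set
\[
\kappa=\frac{t}{6L^2},\qquad \Phi_\epsilon(w)=\kappa\log\Big(1+\frac{|w|^2}{\epsilon^2}\Big).
\]
Write $r=|x-y|$. If $r>0$ we take $\nu=(x-y)/r$. Then
\[
\del\dbar\Phi_\epsilon(x-y)(\nu)=\frac{\kappa\epsilon^2}{(\epsilon^2+r^2)^2}\leq\frac{\kappa}{4r^2},
\]
so we may take $b=1+\kappa/(4r^2)$. If $r=0$ we take any unit vector $\nu$, and $b=1+\kappa/\epsilon^2$. Let $M$ be given by Lemma~\ref{lem:twopoint}, and write $Q=Q(M)$.

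We first identify $\theta(M)$. By \eqref{eq:twopoint}, Lemma~\ref{lem:facts}(2) and the bound $e^t-1\leq2t$,
\begin{equation}\label{eq:Qsmall}
h(x)+\frac{\sigma}{6}Q\leq F(M)+\frac{\sigma}{6}Q\leq h(y)+\pi t\sqrt{nQ}.
\end{equation}
Since $h(y)-h(x)\to0$, we have $\limsup_{\epsilon\to0}Q\leq36\pi^2nt^2/\sigma^2$. Thus $Q\leq\frac{1}{100n}$ for small $\epsilon$. It follows from \eqref{eq:Qsmall} that $|F(M)-\theta_k|<1$, and from Lemma~\ref{lem:facts}(2) that $|F(M)-\theta(M)|\leq\frac{\pi}{20}$. As $\theta(M)-\theta_k$ is an integer multiple of $\pi$, we conclude that $\theta(M)=\theta_k$.

The stronger form of \eqref{eq:twopoint} now gives
\begin{equation}\label{eq:gain}
\delta(y)\geq e^t\delta(x)+\frac{1}{6b}.
\end{equation}
In particular $r>0$. On the other hand,
\[
\delta(y)\leq\big(\sqrt{\delta(x)}+Lr\big)^2\leq(1+t)\delta(x)+\frac{2L^2r^2}{t}.
\]
Comparing this with \eqref{eq:gain}, we find
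\[
1\leq\frac{12L^2r^2b}{t}=\frac{12L^2r^2}{t}+\frac12.
\]
This is false for small $\epsilon$, because $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:special}, \ref{prop:regular} and \ref{prop:onesided}, every contact point lies in $S(h)$. If $S(h)$ is empty, Lemma~\ref{lem:contact} gives comparison. This applies when $h\geq\theta_1$, since such a phase attains no other special value and does not cross $\theta_1$.

Now let $S(h)$ be pluripolar, and let $u,v\in C(\overline{\Omega})$ violate comparison. By Josefson's theorem \cite{Jo} there is a plurisubharmonic function $p\not\equiv-\infty$ on $\C^n$ with $p=-\infty$ on $S(h)$. Let $p_j$ be smooth plurisubharmonic functions decreasing to $p$, and set
\[
\Psi_j=u-v+2\sigma|z|^2+\sigma p_j,\qquad \Psi=\lim_j\Psi_j.
\]
The open set $\{u>v\}$ contains a point $z'$ with $p(z')>-\infty$. Fix $\sigma$ so small that $\Psi(z')>\max_{\del\Omega}\Psi_1$. Let $z_j$ maximize $\Psi_j$ on $\overline{\Omega}$, and let $z_*$ be a limit point of the $z_j$. For $j\geq i$ we have $\Psi_i(z_j)\geq\Psi_j(z_j)\geq\Psi(z')$, and so $\Psi(z_*)\geq\Psi(z')$. Hence $z_*$ lies in the open set $\Omega\setminus S(h)$, and so does some $z_j$. But $z_j$ is a contact point, with $\psi=2\sigma|z|^2+\sigma p_j-\sigma|z-z_j|^2$. This is a contradiction.
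\end{proof}

\subsection{Solving the Equation}
We deduce Corollary~\ref{cor:DP} from Theorems~\ref{thm:main} and \ref{thm:two}. Let $\rho$ be the defining function, and choose $\phi_j\in C^\infty(\C^n)$ with $|\phi_j-\phi|\leq1/j$ on $\del\Omega$. Since $\sup|h|<n\frac{\pi}{2}$, for large $A_j$ the functions
\[
\underline{u}_j=\phi_j-\tfrac1j+A_j\rho,\qquad \overline{u}_j=\phi_j+\tfrac1j-A_j\rho
\]
are a subsolution and a supersolution. Let $u$ be the supremum of all subsolutions which are at most $\phi$ on $\del\Omega$. By comparison, $\underline{u}_j\leq u\leq\overline{u}_j$ for every $j$. Hence both semicontinuous envelopes $u^*$ and $u_*$ equal $\phi$ on $\del\Omega$. By Perron's method \cite[\S4]{CIL}, $u^*$ is a subsolution and $u_*$ is a supersolution. Comparison gives $u^*\leq u_*$, so $u$ is a continuous solution, and it also gives uniqueness.

\section{The Two-Dimensional Problem}\label{sec:two}

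When $n=2$ the only special value is $0$, and $F(M)=0$ exactly when $\tr M=0$. We will show that near a point where $h$ vanishes to second order, a subsolution and a supersolution which touch are separated by a harmonic polynomial, up to an error $O(|z|^{5/2})$. The method is that of Savin \cite{Sa}. Since we have two semicontinuous functions in place of one solution, we give the details. In this section $B_r$ denotes the ball of radius $r$ about the origin of $\C^2=\mathbb{R}^4$.

\subsection{A Measure Estimate}
Let $0<\eta<1$. We say that an upper semicontinuous function $f$ on $\overline{B}_1$ is \emph{$\eta$-subharmonic} if $\Delta q(x)\geq-\eta$ whenever $f-q$ has a local maximum at $x\in B_1$, where $q\in C^2$ and $D^2q(x)\leq\eta^{-1}I$. For $A>0$ define
\[
f^A(y)=\max_{x\in\overline{B}_1}\Big\{f(x)-\frac{A}{2}|x-y|^2\Big\}.
\]
If $|f|\leq1$ and $y\in B_1$, every maximizer $x$ satisfies $|x-y|\leq2/\sqrt{A}$. The following is the usual Alexandrov-Bakelman-Pucci argument (compare \cite{Sa}). What matters here is that the constant is close to $1$.

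\begin{lem}\label{lem:abp}
Let $f$ be $\eta$-subharmonic with $|f|\leq1$, and let $2A<\eta^{-1}$. Let $G\subset B_1$ be compact, with $\dist(G,\del B_1)>2/\sqrt{A}$. Let $K$ be the set of all maximizers for $f^A(y)$ with $y\in G$. Then $K$ is compact, and
\[
|G|\leq\Big(1+\frac{\eta}{4A}\Big)^4|K|.
\]
\end{lem}
\begin{proof}
Compactness follows from the upper semicontinuity of $f$ and the continuity of $f^A$. Take $A_1\geq2A$, and define $A_2\in[A,2A]$ by $A^{-1}=A_1^{-1}+A_2^{-1}$. For all $x,x',y$ we have
\[
A|x-y|^2\leq A_1|x-x'|^2+A_2|x'-y|^2,
\]
with equality when $x'=x+\frac{A}{A_1}(y-x)$. Let $K'$ be the compact set of points $x'$ of this form, where $y\in G$ and $x$ is a maximizer for $f^A(y)$. At such a point $x$ is a maximizer for $f^{A_1}(x')$, and the paraboloid $f^A(y)+\frac{A_2}{2}|\cdot-y|^2$ touches the semiconvex function $f^{A_1}$ from above. Hence $Df^{A_1}$ exists and is Lipschitz on $K'$, and the map
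\[
T(x')=x'-A_2^{-1}Df^{A_1}(x')
\]
sends $K'$ onto $G$.

At almost every point of $K'$ the function $f^{A_1}$ is twice differentiable, with $D^2f^{A_1}\leq A_2I$. A test function for $f^{A_1}$ at $x'$ translates to a test function for $f$ at $x\in B_1$, so $\Delta f^{A_1}\geq-\eta$ at these points. Thus $DT\geq0$, and the arithmetic-geometric mean inequality gives $\det DT\leq(1+\eta/(4A))^4$. By the area formula, $|G|\leq(1+\eta/(4A))^4|K'|$. Finally, $K'$ lies within distance $2\sqrt{A}/A_1$ of $K$, and we let $A_1\to\infty$.
\end{proof}

\subsection{Harmonic Approximation}

\begin{lem}\label{lem:approx}
For each $\mu>0$ there is $\eta>0$ with the following property. Suppose that $f$ and $-g$ are $\eta$-subharmonic, and that $f\leq g$, $f\leq1$ and $g\geq-1$ on $\overline{B}_1$. Then there is a harmonic function $w$ on $B_{1/2}$, with $|w|\leq1$, such that
\[
f\leq w+\mu,\qquad g\geq w-\mu\qquad\text{on }\overline{B}_{1/4}.
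\]
\end{lem}
\begin{proof}
Suppose the conclusion fails for pairs $f_j,g_j$ with $\eta_j\to0$. Replacing $f_j$ by $\max\{f_j,-1\}$ and $g_j$ by $\min\{g_j,1\}$, we may assume that $-1\leq f_j\leq g_j\leq1$. For fixed $A$, the functions $f_j^A$ are uniformly Lipschitz on $\overline{B}_1$. After passing to a subsequence, they converge uniformly to a limit $f_\infty^A$ for every integer $A$. By the stability of viscosity inequalities, $f_\infty^A$ is subharmonic in $B_{1-2/\sqrt{A}}$. As $A\to\infty$ these functions decrease to a subharmonic function $\overline{f}$ on $B_1$ with $|\overline{f}|\leq1$. The same construction applied to $-g_j$ produces a superharmonic function $\underline{g}$.

We claim that $\overline{f}\leq\underline{g}$. If not, there are a point $y_0$ and numbers $c,c'$ with $\overline{f}(y_0)>c>c'>\underline{g}(y_0)$. By semicontinuity and the mean value inequality, the sets $\{\overline{f}>c\}$ and $\{\underline{g}<c'\}$ both have density one at $y_0$. Hence there are a ball $V\Subset B_1$ centered at $y_0$ and compact sets
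\[
G\subset V\cap\{\overline{f}>c\},\qquad G'\subset V\cap\{\underline{g}<c'\},\qquad |G|,|G'|>\tfrac23|V|.
\]
Fix $A$ so large that the closed $2/\sqrt{A}$-neighbourhood $V'$ of $V$ lies in $B_1$ and satisfies $|V'|<\frac54|V|$. For large $j$ we have $f_j^A>c$ on $G$. So the set $K_j$ which Lemma~\ref{lem:abp} associates to $f_j$ and $G$ lies in $V'\cap\{f_j>c\}$, and $|K_j|>\frac58|V|$. In the same way we obtain a set $K_j'\subset V'\cap\{g_j<c'\}$ with $|K_j'|>\frac58|V|$. These two sets must meet, which contradicts $f_j\leq g_j$. This proves the claim.

Let $w$ be the Poisson integral of $\overline{f}|_{\del B_{1/2}}$. Then $|w|\leq1$, and $\overline{f}\leq w\leq\underline{g}$ in $B_{1/2}$. By Dini's theorem, $f_\infty^A\leq w+\mu/2$ on $\overline{B}_{1/4}$ for some $A$. Therefore $f_j\leq f_j^A\leq w+\mu$ on $\overline{B}_{1/4}$ for large $j$. Likewise $g_j\geq w-\mu$ there, contrary to the choice of the sequence.
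\end{proof}

\subsection{Improvement of Flatness}
We need one more pointwise inequality.

\begin{lem}\label{lem:trace}
Let $\Lambda\geq1$ and $\gamma\geq0$ satisfy $5\gamma\Lambda<1$. If $M$ is a $2\times2$ Hermitian matrix with $M\leq\Lambda I$ and $F(M)\geq-\gamma$, then $\tr M\geq-5\gamma\Lambda^2$.
\end{lem}
\begin{proof}
Let $\la_1\geq\la_2$ be the eigenvalues. We may assume that $\la_1<-\la_2$, and then
\[
\int_{\la_1}^{-\la_2}\frac{ds}{1+s^2}=-F(M)\leq\gamma.
\]
If $-\la_2>2\Lambda$, the integral over $[\Lambda,2\Lambda]$ alone is at least $\frac{1}{5\Lambda}>\gamma$. So the interval of integration lies in $[-2\Lambda,2\Lambda]$, where the integrand is at least $\frac{1}{5\Lambda^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:contact}, it is enough to show that there is no contact point. Suppose the origin is one. By Propositions~\ref{prop:special} and \ref{prop:regular} we have $h(0)=0$ and $Dh(0)=0$, so $|h(z)|\leq L|z|^2$ near the origin. Put $u_1=u+\psi$, which is again a subsolution. After adding constants to $u$ and $v$, we have $u_1\leq v$ near the origin and $u_1(0)=v(0)=0$.

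For a harmonic function $w$ on $B_{1/2}$ with $|w|\leq1$, let $T_w$ be its Taylor polynomial of degree two at the origin. This polynomial is harmonic, and its coefficients are bounded by a universal constant. Fix $\kappa\in(0,\frac14)$ so that $|w-T_w|\leq\frac12\kappa^{5/2}$ on $\overline{B}_\kappa$ for all such $w$. Let $\eta$ be given by Lemma~\ref{lem:approx} with $\mu=\frac12\kappa^{5/2}$. Put
\[
\rho_j=\kappa^j\rho_0,\qquad \epsilon_j=\kappa^{5j/2}\epsilon_0,
\]
where $\epsilon_0$ is chosen below. Given $\epsilon_0$, we use semicontinuity to choose $\rho_0\leq\sqrt{\epsilon_0}$ so that $u_1\leq\epsilon_0$ and $v\geq-\epsilon_0$ on $\overline{B}_{\rho_0}$, and so that the preceding paragraph applies on this ball.

We construct harmonic polynomials $P_j$ such that
\begin{equation}\label{eq:flat}
u_1\leq P_j+\epsilon_j,\qquad v\geq P_j-\epsilon_j\qquad\text{on }\overline{B}_{\rho_j}.
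\end{equation}
They will satisfy $P_0=0$ and $P_{j+1}(z)=P_j(z)+\epsilon_jT_{w_j}(z/\rho_j)$, with $w_j$ harmonic and $|w_j|\leq1$. Suppose that $P_0,\dots,P_j$ have been found. Since $\epsilon_i/\rho_i^2=\kappa^{i/2}\epsilon_0/\rho_0^2$, there is a constant $C_1\geq1$, depending only on $\kappa$ and $\eta$, such that
\[
\|\del\dbar P_j\|+\frac{\epsilon_j}{\eta\rho_j^2}\leq\Lambda:=\frac{C_1\epsilon_0}{\rho_0^2}.
\]
Note that $\Lambda\geq1$. We choose $\epsilon_0$ so that $20LC_1^2\epsilon_0\leq\eta$. Consider
\[
f(z)=\epsilon_j^{-1}(u_1-P_j)(\rho_jz),\qquad g(z)=\epsilon_j^{-1}(v-P_j)(\rho_jz).
\]
Suppose that $f-q$ has a local maximum at a point of $B_1$ where $D^2q\leq\eta^{-1}I$. At that point the matrix $M=\del\dbar P_j+\epsilon_j\rho_j^{-2}\del\dbar q$ satisfies $M\leq\Lambda I$ and $F(M)\geq-L\rho_j^2$. Since $5L\rho_j^2\Lambda\leq5LC_1\epsilon_0<1$, Lemma~\ref{lem:trace} applies. As $P_j$ is harmonic, it gives
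\[
\Delta q=\frac{4\rho_j^2}{\epsilon_j}\tr M\geq-\frac{20L\rho_j^4\Lambda^2}{\epsilon_j}\geq-20LC_1^2\epsilon_0\geq-\eta.
\]
Thus $f$ is $\eta$-subharmonic, and by symmetry so is $-g$. Lemma~\ref{lem:approx} provides a harmonic function $w_j$ with $f\leq T_{w_j}+\kappa^{5/2}$ and $g\geq T_{w_j}-\kappa^{5/2}$ on $\overline{B}_\kappa$. This is \eqref{eq:flat} for $j+1$.

The coefficients of degree $i$ in $P_{j+1}-P_j$ are $O(\epsilon_j\rho_j^{-i})$. Hence $P_j$ converges to a harmonic polynomial $P$ of degree at most two, and $|P-P_j|\leq C\epsilon_j$ on $B_{\rho_j}$. By \eqref{eq:flat},
\[
u_1\leq P+C|z|^{5/2},\qquad v\geq P-C|z|^{5/2}
\]
near the origin, for a new constant $C$. In particular $P(0)=0$, and the $C^2$ function $P+C|z|^{5/2}-\psi$ touches $u$ from above at the origin. Since $\del\dbar P$ is trace-free, we arrive at the contradiction
\[
0=h(0)\leq F\big(\del\dbar P-\del\dbar\psi(0)\big)<F(\del\dbar P)=0.\qedhere
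\]
\end{proof}

\section{Counterexamples}\label{sec:ex}

\subsection{Potentials on a Cantor Set}
Fix $0<d\leq(1-\alpha)/4$. Let $E\subset[0,\frac14]\subset\C$ be the self-similar Cantor set with two pieces and ratio $2^{-1/d}$, and let $\mu$ be its natural probability measure. Every disc of radius $r$ has $\mu$-measure at most $Cr^d$. For $r\leq1$, the $r$-neighbourhood of $E$ has area at most $Cr^{2-d}$. The potential
\[
p(z)=\int\log|z-\zeta|^2\,d\mu(\zeta)
\]
is continuous and subharmonic on $\C$, and harmonic off $E$. It satisfies
\begin{equation}\label{eq:p}
p(0)\leq\log\tfrac{1}{16},\qquad p(z)\geq\log\tfrac{9}{16}\quad\text{for }|z|\geq1.
\end{equation}

Let $\varrho$ be a regularized distance to $E$ \cite[Chapter VI, Theorem 2]{St}. Thus $\varrho$ is smooth off $E$, it is comparable to $\dist(\cdot,E)$, and $|D^j\varrho|\leq C_j\varrho^{1-j}$. Define
\[
\delta(z)=c\,\varrho(z)^{2-2d},
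\]
with $c>0$ so small that $\delta\leq\frac{\pi}{8}$ on $\{|z|\leq2\}$. Then $\delta\in C^{1,1-2d}$ on this disc, and $\delta=0$ exactly on $E$. Since $2-2d<2-d$, the function $\cot\delta$ belongs to $L^m(\{|z|<2\})$ for some $m>1$. Therefore
\[
W(z)=\frac{1}{\pi}\int_{|\zeta|<2}\log|z-\zeta|^2\,\cot\delta(\zeta)\,dA(\zeta)
\]
is continuous. On $\{|z|<2\}$ it satisfies $W_{z\bar z}=\cot\delta$ as a distribution, and it is smooth off $E$.

\begin{lem}\label{lem:notest}
For $s\geq0$, no $C^2$ function touches $W+sp$ from above at a point of $E$.
\end{lem}
\begin{proof}
Let $z_0\in E$. Since $\cot\delta\to\infty$ at $z_0$, the function $W+sp-A|z|^2$ is subharmonic near $z_0$ for every $A$. A test function $q$ would therefore satisfy $q_{z\bar z}(z_0)\geq A$ for every $A$.
\end{proof}

\subsection{Failure of Comparison at the Critical Phase}
We prove Theorem~\ref{thm:ex}(1). Write points of the unit ball $\Omega$ as $(z,w)\in\C\times\C^{n-1}$. We will construct a subsolution whose restriction to the line $\{w=0\}$ has negative Riesz mass on $E$. A supersolution concentrated on that line will have no such mass, and this produces an interior maximum.

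Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For a small $\epsilon>0$ to be chosen, set
\[
h(z,w)=(n-2)\frac{\pi}{2}+\delta(z)\,\chi\Big(\frac{|w|^2}{\epsilon^2\varrho(z)^{2+2d}}\Big),
\]
where the last term is $0$ for $z\in E$. For $z\notin E$ we have $|Dh|\leq C\varrho^{1-3d}$ and $|D^2h|\leq C\varrho^{-4d}$, with $C$ depending on $\epsilon$. Two points at distance $r$ can be compared using the second bound if $r\leq\frac12\dist(z,E)$, and the first bound otherwise. This gives $h\in C^{1,1-4d}(\overline{\Omega})\subset C^{1,\alpha}(\overline{\Omega})$.

Next, consider
\[
\Gamma(z,w)=\int\log T\,d\mu(\zeta),\qquad T=|z-\zeta|^2+|w|^2.
\]
The growth bound on $\mu$ implies
\begin{equation}\label{eq:Gamma}
0\leq\Gamma(z,w)-p(z)\leq C_0|w|^d,
\end{equation}
so $\Gamma$ is continuous. It is smooth where $w\neq0$. The form $\del\dbar\log T$ is nonnegative, and hence for $\xi=(\xi_1,\xi')$,
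\[
\del\dbar\log T(\xi)\leq\frac{2|w|^2}{T^2}|\xi_1|^2+\frac{2}{T}|\xi'|^2.
\]
Put $R^2=\dist(z,E)^2+|w|^2$. Since $T\geq R^2$ and $\mu\{T\leq r^2\}\leq Cr^d$, we have $\int T^{-j}d\mu\leq CR^{d-2j}$ for $j=1,2$. As $R\geq|w|$, there is $C_1\geq1$ such that
\begin{equation}\label{eq:ddGamma}
\del\dbar\Gamma(\xi)\leq C_1\big(|w|^2R^{d-4}|\xi_1|^2+|w|^{d-2}|\xi'|^2\big).
\end{equation}

By \eqref{eq:p}, we can fix $a\geq1$ so large that
\begin{equation}\label{eq:a}
(W-ap)(0)>c_0:=\max_{|z|=1}(W-ap).
\end{equation}
Set $N=\frac{8}{\pi}(n-1)aC_1$, and fix $K>aC_0$ with $\frac{d^2}{4}K\geq aC_1+N$. Define
\[
u(z,w)=-a\Gamma(z,w)+K|w|^d.
\]

We claim that $u$ is a subsolution when $\epsilon$ is small. By \eqref{eq:Gamma}, $u(z,w)-u(z,0)\geq(K-aC_0)|w|^d$, so no $C^2$ function touches $u$ from above on $\{w=0\}$. For $w\neq0$ we use \eqref{eq:ddGamma} together with $\del\dbar|w|^d(\xi)\geq\frac{d^2}{4}|w|^{d-2}|\xi'|^2$. This gives
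\[
\del\dbar u(\xi)\geq-\frac{|\xi_1|^2}{s}+N|w|^{d-2}|\xi'|^2,\qquad s:=\frac{R^{4-d}}{aC_1|w|^2}\geq\frac{|w|^{2-d}}{aC_1}.
\]
In particular $\arctan s\geq\frac{\pi}{4}|w|^{2-d}/(aC_1)$. By the choice of $N$,
\[
F(\del\dbar u)\geq(n-2)\frac{\pi}{2}+\arctan s-\frac{n-1}{N}|w|^{2-d}\geq(n-2)\frac{\pi}{2}+\frac12\arctan s.
\]
At a point where $h>(n-2)\frac{\pi}{2}$ we have $|w|\leq\epsilon\varrho^{1+d}$, and so $s\geq c'\epsilon^{-2}\varrho^{2-3d}$ with $c'>0$ independent of $\epsilon$. For small $\epsilon$ this is at least $4\delta(z)$. Since $\arctan4\delta\geq2\delta$ for $0\leq\delta\leq\frac{\pi}{8}$, we conclude that $F(\del\dbar u)\geq h$. This proves the claim.

Finally, define
\[
v(z,w)=\begin{cases}c_0-W(z)&\text{if }w=0,\\ c_1&\text{if }w\neq0,\end{cases}
\]
where $c_1$ is an upper bound for both $u$ and $c_0-W$ on $\overline{\Omega}$. Then $v$ is bounded and lower semicontinuous. It is a supersolution on $\{w\neq0\}$, because $h\geq0$. Suppose that $q$ touches $v$ from below at $(z,0)$. By Lemma~\ref{lem:notest} we have $z\notin E$, and then $q_{z\bar z}\leq-\cot\delta(z)$. By Lemma~\ref{lem:facts}(4),
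\[
F(\del\dbar q)\leq(n-1)\frac{\pi}{2}-\Big(\frac{\pi}{2}-\delta(z)\Big)=h(z,0).
\]
So $v$ is a supersolution in $\Omega$. On $\{w=0\}$ we have $u-v=W-ap-c_0$. By \eqref{eq:a}, $u\leq v$ on $\del\Omega$ while $u(0,0)>v(0,0)$. \qed

\subsection{Nonuniqueness}
We prove Theorem~\ref{thm:ex}(2). Fix $1\leq k\leq n-1$, and let
\[
I_+=\{1,\dots,n-k\},\qquad I_-=\{n-k+1,\dots,n\}.
\]
Let $z_*$ be a minimum point of $p$. It lies in $E$, since $p$ is harmonic and nonconstant on the connected set $\C\setminus E$. Define
\[
\Psi(z)=\sum_{j=1}^n\big(p(z_j)-p(z_*)\big)-1,
\]
and let $\Omega$ be the component of $\{\Psi<0\}$ containing $(z_*,\dots,z_*)$. By \eqref{eq:p}, $\overline{\Omega}$ lies in the open unit polydisc. The function $\Psi$ is continuous and plurisubharmonic and vanishes on $\del\Omega$, so $\Omega$ is pseudoconvex. The phase
\[
h(z)=\theta_k-\sum_{j\in I_+}\delta(z_j)+\sum_{j\in I_-}\delta(z_j)
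\]
belongs to $C^{1,\alpha}(\overline{\Omega})$. It takes values in $(-n\frac{\pi}{2},n\frac{\pi}{2})$, and equals $\theta_k$ at $(z_*,\dots,z_*)$. For $0\leq s\leq1$, put
\[
u_s=\sum_{j\in I_+}W(z_j)-\sum_{j\in I_-}\big(W(z_j)+p(z_j)\big)+s\Psi.
\]
These functions are continuous and distinct, and they agree on $\del\Omega$. Up to an additive constant,
\[
u_s=\sum_{j\in I_+}(W+sp)(z_j)-\sum_{j\in I_-}\big(W+(1-s)p\big)(z_j).
\]

Suppose that $q$ touches $u_s$ from above at $z$. By Lemma~\ref{lem:notest}, $z_j\notin E$ for all $j\in I_+$. Let $J=\{j\in I_-:z_j\in E\}$, and restrict to the affine subspace through $z$ on which the variables indexed by $J$ are constant. There $u_s$ is smooth near $z$, and its complex Hessian is diagonal, with entries $\pm\cot\delta(z_j)$ for $j\in I_\pm\setminus J$. By Lemma~\ref{lem:facts}(4),
\[
F(\del\dbar q)\geq\sum_{j\in I_+}\Big(\frac{\pi}{2}-\delta(z_j)\Big)-\sum_{j\in I_-\setminus J}\Big(\frac{\pi}{2}-\delta(z_j)\Big)-|J|\frac{\pi}{2}.
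\]
The right-hand side is $h(z)$, because $\delta=0$ on $E$. Thus $u_s$ is a subsolution. The same argument applied to $-u_s$, with $I_+$ and $I_-$ exchanged, shows that $u_s$ is a supersolution. Hence every $u_s$ solves \eqref{eq:DP} with $\phi=u_0|_{\del\Omega}$. \qed

\end{document}
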